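\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\tn}{tn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\GG}{\mathcal{G}}

\title{\MakeUppercase{Track-Number is not Polynomially Bounded by Queue-Number}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct graphs with queue-number at most $q$ and track-number $2^{\Omega(q)}$, and we prove that $2^{O(q\log^* q)}$ tracks always suffice. Up to the iterated logarithm in the exponent, this closes a gap left by Dujmovi\'c, P\'or and Wood (2004) and answers a question of Pupyrev (2020).
\end{abstract}

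\section{Introduction}

A queue layout of a graph can always be converted into a track layout, and vice versa, but what does the conversion cost? In one direction it is essentially free: Dujmovi\'c, Morin and Wood~\cite{DMW05} showed that $t$ tracks can be exchanged for $t-1$ queues. In the other direction, Dujmovi\'c, P\'or and Wood~\cite{DPW04} showed in 2004 that $q$ queues can be exchanged for $2^{O(q^2\log q)}$ tracks. This leaves two questions, the second of which was posed explicitly by Pupyrev~\cite[Open Problem~2]{Pup20}:
\begin{compactitem}
\item Is track-number polynomially bounded\footnote{We say that $\alpha$ is \emph{polynomially bounded} by $\beta$ if there is a polynomial $p$ with $\alpha(G)\le p(\beta(G))$ for all graphs $G$. Throughout, $[n]:=\{1,\dots,n\}$, and $\log^* q$ is the number of times $\log_2$ must be applied to $q$ to reach a value that is at most $1$.} by queue-number?
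\item What is the largest track-number of a graph with queue-number $q$?
\end{compactitem}

If the first answer were yes, then the two parameters would be interchangeable for most quantitative purposes. To our knowledge, every lower bound known for the second question was polynomial in $q$.

The definitions are as follows. Given a total order $\prec$ on the vertices of a graph $G$, an edge $xy$ is \emph{nested} inside an edge $uv$ if $u\prec x\prec y\prec v$. A \emph{$q$-queue layout} of $G$ is such an order together with a partition of $E(G)$ into $q$ sets, called \emph{queues}, none of which contains a nested pair. A \emph{$t$-track layout} of $G$ is a partition of $V(G)$ into $t$ independent sets, called \emph{tracks}, each with a total order $\prec$, in which there is no \emph{X-crossing}. Here edges $uv$ and $xy$ form an X-crossing if $u\prec x$ in one track and $y\prec v$ in another. The \emph{queue-number} $\qn(G)$ and the \emph{track-number} $\tn(G)$ are the least $q$ and the least $t$ for which these layouts exist.

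Queue layouts were introduced by Heath, Leighton and Rosenberg~\cite{HLR92,HR92}. Track layouts arose in three-dimensional graph drawing~\cite{FLW03,DMW05}, and it is by way of track-number that a bound on queue-number yields a grid drawing of linear volume. The best-known example is the class of planar graphs~\cite{DJMMUW20}. For planar graphs and their relatives, arguments that build the tracks directly give far smaller bounds than the general conversion; see~\cite{Pup20,BDHK26}.

\subsection*{Is Track-Number Polynomially Bounded by Queue-Number?}

Our main result answers the first question in the negative, even for bipartite graphs.

\begin{thm}\label{family}
There is a constant $c>0$ such that for every $q\in\N$ some bipartite graph $G$ has $\qn(G)\le q$ and $\tn(G)\ge 2^{cq}$.
\end{thm}

So every general method for converting queues into tracks must pay an exponential price.

\subsection*{Iterated Stars}

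Our use of large stars is loosely inspired by the method by which Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW22} proved that stack-number is not bounded by queue-number. They attach many copies of a gadget to a common set of root vertices. The edges at the roots form large stars, which are cheap in a queue layout. In a hypothetical layout of the other kind, the Pigeonhole Principle makes many copies behave alike, and the layout induces a red/blue colouring of a base graph. The Hex Lemma~\cite{Gale79} finds a large structure in this colouring, and the star edges belonging to that structure are forced to cross.

Our argument bears some resemblance to theirs. Our base graph is an expander, whose large bisection width plays a role comparable to that of the Hex Lemma. We also iterate the construction, so that each round adds a constant number of queues but multiplies the lower bound on the number of tracks by a constant greater than $1$.

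Let $H$ be a bipartite graph whose colour classes $A$ and $B$ are totally ordered and have equal size. Following~\cite{BY13,DSW16}, call $H$ \emph{$d$-monotone} if $E(H)$ can be partitioned into matchings $M_1,\dots,M_d$, none of which contains an X-crossing. Such a graph has maximum degree at most $d$. The \emph{bisection width} of $H$ is the least number of bichromatic edges in a red/blue colouring of $V(H)$ with equally many vertices of each colour.

For $k\in\N$, the graph $G_k(H)$ has two kinds of vertices:
\begin{compactitem}
\item a \emph{tip} for each sequence $(e_1,\dots,e_k)\in E(H)^k$;
\item a \emph{root} $(p,v)$ for each $v\in V(H)$ and each sequence $p$ of at most $k-1$ edges of $H$, including the empty sequence.
\end{compactitem}
For each $j\in[k]$ and each endpoint $v$ of $e_j$, the tip $(e_1,\dots,e_k)$ is adjacent to the root $((e_1,\dots,e_{j-1}),v)$. There are no other edges, so $G_k(H)$ is bipartite.

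Thus $G_1(H)$ is $H$ with each edge subdivided once. To obtain $G_k(H)$, start with the vertices of $H$, take a copy of $G_{k-1}(H)$ for each edge $uv$, and join $u$ and $v$ to every tip of that copy. Section~\ref{lower} proves the following bound.

\begin{thm}\label{Main}
If $H$ is $d$-monotone with $m\ge1$ edges and bisection width $b$, then for every $k\in\N$,
\[
\tn(G_k(H))\ \ge\ \min\left\{\frac{b}{2d}-2,\ \exp\left(\frac{kb}{2m}\right)\right\}.
\]
\end{thm}

In contrast, the queue-number grows only linearly with $k$:
\begin{equation}\label{QueueBound}
\qn(G_k(H))\le 2dk .
\end{equation}
To see this, order $E(H)$ so that the edges of each $M_i$ appear in the order of their endpoints in $A$, which is also the order of their endpoints in $B$. List the tips lexicographically. After them list the roots $(p,v)$, sorted first by the length of $p$, then lexicographically by $p$, and then by $v$, with $A$ before $B$. Use one queue for each $j\in[k]$, each $i\in[d]$ and each $C\in\{A,B\}$. It contains the edges from tips $(e_1,\dots,e_k)$ with $e_j\in M_i$ to roots $((e_1,\dots,e_{j-1}),v)$ with $v\in C$.

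Each tip has at most one edge in this queue. Suppose that $x\rho$ and $x'\rho'$ both belong to it, where $x\prec x'$ are tips. If $x$ and $x'$ first differ before position $j$, then $\rho\prec\rho'$ by the lexicographic order. If they first differ at position $j$, then $\rho\prec\rho'$ because $M_i$ has no X-crossing. Otherwise $\rho=\rho'$. In every case
\begin{equation}\label{Monotone}
x\prec x' \quad\Longrightarrow\quad \rho\preceq\rho' ,
\end{equation}
so the two edges do not nest. This proves \eqref{QueueBound}.

Theorem~\ref{family} follows by taking $H$ to be a monotone expander. This is the only substantial external result used in its proof, and Section~\ref{reflections} shows that a superpolynomial bound can be obtained without it.

\subsection*{Subdivisions}

Let $G'$ denote the graph obtained from $G$ by subdividing each edge once. Blankenship and Oporowski~\cite{BO99} conjectured that the stack-number of $G$ is bounded by a function of that of $G'$, which was disproved in~\cite{DEHMW22}. Queue-number behaves much better: Dujmovi\'c and Wood~\cite{DW05} proved that $\qn(G)\in O(\qn(G')^2)$. It follows that $\tn(G)$ is bounded by some function of $\tn(G')$. Our construction shows that this function must be at least exponential.

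\begin{cor}\label{subdivision}
There are graphs $G$ of arbitrarily large track-number with $\tn(G)\ge 2^{\Omega(\tn(G'))}$.
\end{cor}

Indeed, for $G=G_k(H)$, put the tips on one track and the roots on another, both in the order described above. For each queue, put the division vertices of its edges on a new track, ordered by their neighbouring tips. By \eqref{Monotone} there is no X-crossing, so $\tn(G')\le 2dk+2$. The proof of Theorem~\ref{family} chooses $H$ so that $d$ is a constant and $\tn(G)\ge2^{\Omega(k)}$.

\subsection*{How Many Tracks Suffice?}

For the second question we also need a better upper bound. The exponent $O(q^2\log q)$ of~\cite{DPW04} can be lowered to $O(q\log q)$ by known methods for homomorphisms of edge-coloured and oriented graphs~\cite{GG17,CS23}, which treat the queues as arbitrary edge colours. By using the way in which the queues are arranged, we remove almost all of the remaining logarithm.

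\begin{thm}\label{upper}
For every integer $q\ge2$, every graph with queue-number at most $q$ has track-number at most $2^{207\,q\log^* q}$.
\end{thm}

Hence the largest track-number of a graph with queue-number $q$ lies between $2^{\Omega(q)}$ and $2^{O(q\log^* q)}$. We have not been able to remove the factor $\log^*q$, and we make no attempt to optimise the constants.

\section{Proof of Theorem~\ref{Main}}\label{lower}

Let $H$, $d$, $m$, $b$ and $k$ be as in Theorem~\ref{Main}, and fix a $t$-track layout of $G_k(H)$. We first find a place in the construction at which many sibling copies use the same track. For a track $T$ and a sequence $p$ of at most $k-1$ edges of $H$, let
\[
F(p,T):=\{e\in E(H): \text{some tip on $T$ begins with $p$ followed by $e$}\}.
\]

\begin{lem}\label{uniform}
There exist $p$ and $T$ with $|F(p,T)|\ge m/t^{1/k}$.
\end{lem}

\begin{proof}
By the Pigeonhole Principle, some track $T$ contains at least $m^k/t$ tips. Let $s$ be the maximum of $|F(p,T)|$ over all $p$. If we choose a tip on $T$ one coordinate at a time, then there are at most $s$ options at each step. Hence $s^k\ge m^k/t$.
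\end{proof}

Fix such $p$ and $T$, and let $F:=F(p,T)$. For each $e\in F$, choose a tip $x_e$ on $T$ that begins with $p$ followed by $e$. These tips are distinct, and $x_e$ is adjacent to $(p,v)$ for both endpoints $v$ of $e$. Order $F$ by declaring that $e\prec e'$ if $x_e\prec x_{e'}$ on $T$.

Say that a vertex $v$ of $H$ \emph{straddles} $f\in F$ if $v$ is incident with edges $e,e'\in F$, not necessarily distinct, such that $e\preceq f\preceq e'$. The next lemma is where the stars at the roots are forced to cross.

\begin{lem}\label{straddle}
Each $f\in F$ is straddled by at most $t+2$ vertices of $H$.
\end{lem}

\begin{proof}
Otherwise more than $t$ vertices straddle $f$ without being endpoints of $f$. For two of them, say $u$ and $v$, the roots $(p,u)$ and $(p,v)$ lie on the same track. This track is not $T$, since both roots have neighbours on $T$. Assume that $(p,u)\prec(p,v)$. There is an edge $e\prec f$ in $F$ incident with $v$, and an edge $e'\succ f$ in $F$ incident with $u$. Then $x_e\prec x_{e'}$, so the edge from $x_e$ to $(p,v)$ and the edge from $x_{e'}$ to $(p,u)$ form an X-crossing. This is a contradiction.
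\end{proof}

We now read a red/blue colouring of $H$ from the layout.

\begin{lem}\label{bisect}
$|F|\le m-b+d(t+2)$.
\end{lem}

\begin{proof}
List the vertices of $H$ in the order of their earliest incident edge in $F$, breaking ties arbitrarily. Vertices incident with no edge of $F$ come last. Colour the first half of the list \emph{red} and the second half \emph{blue}. At least $b$ edges of $H$ are bichromatic, so it suffices to show that at most $d(t+2)$ of them belong to $F$.

We may assume that $F$ has a bichromatic edge. Let $f$ be the earliest edge of $F$ that has a blue endpoint. Consider any bichromatic edge $e\in F$, and let $v$ be its red endpoint. By the choice of $f$, we have $f\preceq e$. Since $v$ is listed before a blue endpoint of $f$, the earliest edge $e_0\in F$ incident with $v$ satisfies $e_0\preceq f$. Thus $v$ straddles $f$. By Lemma~\ref{straddle} there are at most $t+2$ possibilities for $v$, and each has degree at most $d$ in $H$.
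\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that $t<b/(2d)-2$, so that $d(t+2)<b/2$. By Lemmas~\ref{uniform} and~\ref{bisect},
\[
\frac{m}{t^{1/k}}\ \le\ |F|\ \le\ m-\frac b2\ \le\ m\exp\left(-\frac{b}{2m}\right).
\]
Hence $t\ge\exp(kb/(2m))$.
\end{proof}

It remains to choose $H$. We use the following theorem of Bourgain and Yehudayoff, in the formulation of Dujmovi\'c, Sidiropoulos and Wood~\cite{DSW16}, who used it to construct expanders with bounded queue-number and track-number.

\begin{thm}[\cite{BY13}]\label{expander}
There exist $d\in\N$ and $\varepsilon\in(0,1]$ such that, for infinitely many $n$, some $d$-monotone bipartite graph with colour classes $A$ and $B$ of size $n$ satisfies $|N(S)|\ge(1+\varepsilon)|S|$ for every $S\subseteq A$ with $|S|\le n/2$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{family}]
Let $d$ and $\varepsilon$ be as in Theorem~\ref{expander}, and let $c:=\varepsilon/(24d^2)$. If $q<2d$, then $G:=K_2$ suffices. Otherwise let $k:=\lfloor q/(2d)\rfloor\ge q/(4d)$, and let $H$ be a graph from Theorem~\ref{expander} with $n\ge2$.

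Colour $n$ vertices of $H$ red and the other $n$ blue. One colour, say red, appears on at least $n/2$ vertices of $A$, and hence on at most $\lfloor n/2\rfloor$ vertices of $B$. A set of $\lfloor n/2\rfloor$ red vertices in $A$ therefore has at least $\varepsilon\lfloor n/2\rfloor\ge\varepsilon n/3$ blue neighbours. So $H$ has bisection width $b\ge\varepsilon n/3$, and it has $m\le dn$ edges.

Choose $n$ large enough that $b/(2d)-2\ge\exp(\varepsilon k/(6d))$, and let $G:=G_k(H)$. Then $\qn(G)\le q$ by \eqref{QueueBound}, and $\tn(G)\ge\exp(\varepsilon k/(6d))\ge2^{cq}$ by Theorem~\ref{Main}.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

We keep the vertex order of the queue layout and choose the tracks by colouring the vertices. An \emph{ordered graph} is a graph with vertex set $[n]$ for some $n$. We write its edges as pairs $(x,y)$ with $x<y$, and call $x$ the \emph{left} endpoint. A \emph{rainbow} is a set of pairwise nested edges. Let $\GG_q$ be the class of ordered graphs with no rainbow of size $q+1$. A graph with a $q$-queue layout belongs to $\GG_q$ once its vertices are numbered in the order of the layout.

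Call a proper vertex colouring of an ordered graph \emph{faithful} if, for any two colour classes, the edges between them all have their left endpoints in the same class, and no two of these edges nest. The colour classes of a faithful colouring, each in increasing order, form a track layout. Indeed, two edges that form an X-crossing and have their left endpoints on the same track are nested. Let $f(q)$ be the least number such that every graph in $\GG_q$ has a faithful colouring with at most $2^{f(q)}$ colours. We shall derive a recurrence for $f$, which also shows that $f(q)$ is finite.

For $G\in\GG_q$ and any $x,y\in[n]$, let $h(x,y)$ be one more than the largest size of a rainbow whose vertices all lie in $\{x+1,\dots,y-1\}$. In particular, $h(x,y)=1$ if this set spans no edge. The function $h$ is non-increasing in $x$ and non-decreasing in $y$. If $(x,y)$ is an edge, then $h(x,y)\in[q]$, and we call this number the \emph{height} of the edge. Nested edges have different heights, as observed by Heath and Rosenberg~\cite{HR92}.

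A set of pairs of integers is a \emph{chain} if it has no two elements $(a,b)$ and $(a',b')$ with $a<a'$ and $b>b'$. The edges of any one height form a chain. A chain remains a chain when its two coordinates are exchanged, and when a non-decreasing function is applied to each coordinate.

\begin{lem}\label{chains}
Let $J$ be a graph on a finite set of integers, and suppose that there are $s\ge1$ chains whose union contains $(a,b)$ or $(b,a)$ for every edge $ab$ of $J$. Then every non-empty subgraph of $J$ has a vertex of degree less than $4s$. In particular, $J$ is $4s$-colourable.
\end{lem}

\begin{proof}
Let $U$ be a non-empty set of vertices, and number its elements $1,\dots,|U|$ in increasing order. Any two elements of a chain are comparable coordinatewise. So distinct elements of a chain that lie in $U\times U$ have distinct sums of numbers, and there are fewer than $2|U|$ of them. Hence $J[U]$ has fewer than $2s|U|$ edges.
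\end{proof}

The next lemma says that one prescribed bit per edge can be stored in the vertex colours, using $O(q)$ bits per vertex. The proof is the standard argument that maps a graph greedily to a random target. This argument goes back to Kostochka, Sopena and Zhu~\cite{KSZ97}; for degenerate graphs with an auxiliary colouring, see Clow and Stacho~\cite{CS23}.

\begin{lem}\label{signs}
Let $G\in\GG_q$, and assign each edge a \emph{sign} in $\{0,1\}$. Then $G$ has a proper colouring with at most $2^{29q}$ colours such that, for any two colour classes, the edges between them all have the same sign and all have their left endpoints in the same class.
\end{lem}

\begin{proof}
By Lemma~\ref{chains}, we can process the vertices of $G$ one at a time so that each vertex $v$ has fewer than $4q$ previously processed neighbours. Call these the \emph{parents} of $v$, and number them arbitrarily. If $u$ is the $i$-th parent of $v$, then the \emph{type} of $(v,u)$ consists of $i$, the height of the edge $vu$, and whether $v<u$. There are at most $8q^2$ types. The pairs of one type form a chain in which each $v$ occurs at most once as a first coordinate, so they define a non-decreasing partial function $v\mapsto u$. Together with the identity, this gives at most $9q^2$ functions.

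Let $J$ be the graph on $V(G)$ in which each vertex together with its parents forms a clique, and which has no other edges. For any two of our functions $\varphi$ and $\psi$, the pairs $(\varphi(v),\psi(v))$ form a chain. These chains cover the edges of $J$. Since $4(9q^2)^2\le 2^{9q}$, Lemma~\ref{chains} gives a proper colouring $\chi\colon V(J)\to[K]$, where $K:=2^{9q}$.

Let $N:=2^{20q}$. Our colours will be the elements of $[K]\times[N]$. Give each unordered pair of distinct colours a \emph{mark}, which names one of the two colours as left and specifies a sign. Choose the marks independently and uniformly from the four possibilities. A \emph{request} consists of an index $i\in[K]$ and a set $Z$ of fewer than $4q$ colours outside $\{i\}\times[N]$, with a sign and a side (left or right) prescribed for each $z\in Z$. The request is \emph{met} by $a\in\{i\}\times[N]$ if, for every $z\in Z$, the mark of $\{a,z\}$ has the prescribed sign and puts $z$ on the prescribed side.

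A given request is met by no colour with probability at most $(1-4^{-4q})^N\le\exp(-2^{12q})$. There are at most $K(4KN+1)^{4q}\le2^{137q^2}$ requests, and $2^{12q}>137q^2$. So we can fix marks for which every request is met.

Now colour the vertices in the processing order, giving each $v$ a colour in $\{\chi(v)\}\times[N]$. The parents of $v$ have distinct $\chi$-values, all different from $\chi(v)$. Their colours therefore define a request, and we can colour $v$ so that, for each parent $u$, the mark on the colours of $u$ and $v$ records the sign and the left endpoint of $uv$. Every edge is dealt with when its second endpoint is processed, and $KN=2^{29q}$ colours are used.
\end{proof}

Lemma~\ref{signs} shows that $f(1)\le29$. Applying it once for each binary digit of the height would give $f(q)\in O(q\log q)$. The saving comes from the next lemma, in which a single sign reveals most of these digits at once.

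\begin{lem}\label{groups}
Let $G\in\GG_q$, let $r\in[q]$, and let $\ell:=\lceil q/r\rceil$. Define the \emph{group} of an edge $(x,y)$ to be $\lceil h(x,y)/r\rceil\in[\ell]$. There is an assignment of signs to the edges and a (not necessarily proper) vertex colouring $\kappa$ with at most $(12q)^{4\ell}$ colours, such that the group of every edge $(x,y)$ is determined by $\kappa(x)$, $\kappa(y)$ and the sign of $(x,y)$.
\end{lem}

\begin{proof}
For $x\in[n]$ and each integer $i\ge0$, let
\[
z_i(x):=\tfrac12+|\{y\in[n]:h(x,y)\le i\}| .
\]
Then $h(x,y)\le i$ if and only if $y<z_i(x)$, and $z_i(x)$ is non-decreasing in both $i$ and $x$. For $g\in[\ell]$, let $I_g(x)$ be the closed real interval $[z_{(g-1)r}(x),\,z_{gr}(x)]$, which may be a single point. If the edge $(x,y)$ has group $\gamma$, then $y\in I_\gamma(x)$. Moreover, $y$ lies strictly to the right of $I_g(x)$ for $g<\gamma$, and strictly to the left of $I_g(x)$ for $g>\gamma$.

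For each $g$, let $S_g$ be an inclusion-minimal subset of $\{\frac12,\frac32,\dots,n+\frac12\}$ that meets $I_g(x)$ for every $x\in[n]$. We claim that each $I_g(x)$ contains at most two points of $S_g$. Suppose that it contains three, say $s<s'<s''$. By minimality, some $I_g(x')$ meets $S_g$ only in $s'$, and so lies strictly between $s$ and $s''$. Comparing the left ends of $I_g(x)$ and $I_g(x')$ gives $x'>x$, while comparing their right ends gives $x'<x$. This contradiction proves the claim.

Let $\alpha_g(x)$ be the number of points of $S_g$ strictly to the left of $I_g(x)$, and let $\beta_g(y)$ be the number of points of $S_g$ less than $y$. Both functions are non-decreasing. Put $D_g(x,y):=\beta_g(y)-\alpha_g(x)$. Since each $I_g(x)$ contains one or two points of $S_g$, an edge $(x,y)$ of group $\gamma$ satisfies
\begin{equation}\label{Threshold}
D_g(x,y)\ge1\ \text{ for } g<\gamma,\qquad
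D_\gamma(x,y)\in\{0,1,2\},\qquad
D_g(x,y)\le0\ \text{ for } g>\gamma .
\end{equation}
Give this edge sign $0$ if $D_\gamma(x,y)=0$, and sign $1$ otherwise. By \eqref{Threshold}:
\begin{compactitem}
\item if the sign is $0$, then $\gamma$ is the smallest $g$ with $D_g(x,y)=0$;
\item if the sign is $1$, then $\gamma$ is the largest $g$ with $D_g(x,y)\in\{1,2\}$.
\end{compactitem}
It therefore suffices to choose $\kappa$ so that, for every edge $(x,y)$, every $g\in[\ell]$ and every $i\in\{0,1,2\}$, the colours $\kappa(x)$ and $\kappa(y)$ determine whether $D_g(x,y)=i$.

Fix $g$, and define a graph $J_g$ on $\{0,\dots,|S_g|+2\}$ as follows. For each edge $(x,y)$ of $G$ and each $i\in\{0,1,2\}$, join $\alpha_g(x)+i$ to $\beta_g(y)$ unless these numbers are equal. For fixed $i$, the pairs $(\alpha_g(x)+i,\beta_g(y))$ that arise from edges of one height form a chain. So $3q$ chains cover the edges of $J_g$, and Lemma~\ref{chains} gives a proper colouring $\lambda_g$ of $J_g$ with $12q$ colours. For every edge $(x,y)$ of $G$ and every $i\in\{0,1,2\}$,
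\[
D_g(x,y)=i\quad\Longleftrightarrow\quad\lambda_g(\alpha_g(x)+i)=\lambda_g(\beta_g(y)).
\]
Finally, let $\kappa(v)$ list the four values $\lambda_g(\alpha_g(v))$, $\lambda_g(\alpha_g(v)+1)$, $\lambda_g(\alpha_g(v)+2)$ and $\lambda_g(\beta_g(v))$, for every $g\in[\ell]$.
\end{proof}

\begin{lem}\label{recurrence}
If $r\le q\le 2^r$, then $f(q)\le\lceil q/r\rceil f(r)+69q$.
\end{lem}

\begin{proof}
Let $G\in\GG_q$ and $\ell:=\lceil q/r\rceil$. Take the signs and the colouring $\kappa$ from Lemma~\ref{groups}, and let $\mu$ be the colouring that Lemma~\ref{signs} provides for these signs. For $g\in[\ell]$, let $G^{(g)}$ be the spanning subgraph formed by the edges of group $g$. These edges have at most $r$ different heights in $G$, so $G^{(g)}\in\GG_r$. Let $\nu_g$ be a faithful colouring of $G^{(g)}$ with at most $2^{f(r)}$ colours.

Colour each vertex $v$ by $(\kappa(v),\mu(v),\nu_1(v),\dots,\nu_\ell(v))$. This colouring is proper because $\mu$ is. Consider two edges between the same two colour classes. By the choice of $\mu$, they have the same sign and their left endpoints lie in the same class. By the choice of $\kappa$, they then have the same group $g$. They do not nest, because $\nu_g$ is faithful for $G^{(g)}$. So our colouring is faithful, and
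\[
f(q)\le \ell f(r)+4\ell\log_2(12q)+29q .
\]
Since $\ell\le2q/r$ and $\log_2(12q)\le4+r\le5r$, the middle term is at most $40q$.
\end{proof}

Recursing on blocks of logarithmic size is a familiar device for range queries~\cite{AS87}, and here too it produces an iterated logarithm.

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $q_0:=1$ and $q_{i+1}:=2^{q_i}$. Since $q_i$ divides $q_{i+1}$, Lemma~\ref{recurrence} gives $f(q_{i+1})/q_{i+1}\le f(q_i)/q_i+69$. As $f(1)\le29$, it follows that $f(q_i)\le69(i+1)q_i$ for all $i\ge0$.

Given $q\ge2$, choose $i$ with $q_i<q\le q_{i+1}$, so that $\log^*q=i+1$. Lemma~\ref{recurrence} with $r:=q_i$ gives
\[
f(q)\ \le\ \frac{2q}{q_i}\cdot69(i+1)q_i+69q\ \le\ 207\,q\log^*q .
\]
Every graph with queue-number at most $q$ has a track layout with at most $2^{f(q)}$ tracks.
\end{proof}

\section{Reflections}\label{reflections}

We close with some consequences of these results and some questions that they leave.

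The negative answer to the first question does not depend on Theorem~\ref{expander}. Let $H$ be the $s$-dimensional hypercube, with its vertices read as binary numbers and each colour class in increasing order. The edges in direction $i$ split into two matchings without X-crossings, according to whether the endpoint in $A$ is the smaller or the larger one. So $H$ is $2s$-monotone. It has $s2^{s-1}$ edges and bisection width $2^{s-1}$; see~\cite{Leighton92}. With $k:=s^2$, Theorem~\ref{Main} and \eqref{QueueBound} give a graph with queue-number at most $4s^3$ and track-number $2^{\Omega(s)}$.

The graphs in Theorem~\ref{family} are also easy to lay out with stacks, where a stack may not contain edges $uv$ and $xy$ with $u\prec x\prec v\prec y$. If the order of the roots is reversed, then \eqref{Monotone} shows that each queue becomes a stack. Hence track-number is not polynomially bounded even by the sum of queue-number and stack-number.

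Our theorems also describe how thin a three-dimensional drawing can be. Consider crossing-free straight-line drawings with vertices at the points of an $X\times Y\times Z$ grid, where $X\le Y\le Z$. Dujmovi\'c, Morin and Wood~\cite{DMW05} showed that a graph with such a drawing has track-number at most $2XY$, and that an $n$-vertex graph with track-number $t$ has an $O(t)\times O(t)\times O(n)$ drawing. So every graph with queue-number $q$ has a drawing whose cross-section $XY$ is $2^{O(q\log^*q)}$, and some require cross-section $2^{\Omega(q)}$, however long the grid is.

Three problems remain:
\begin{compactitem}
\item Do $2^{O(q)}$ tracks suffice for every graph with queue-number $q$? The only loss in Theorem~\ref{upper} is one sign per edge at each of the $\log^*q$ levels of the recursion.
\item The stars in $G_k(H)$ are very large. Is track-number polynomially bounded by the sum of queue-number and maximum degree?
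\item The graphs in Theorem~\ref{family} contain subdivisions of large expanders. Is track-number polynomially bounded by the sum of queue-number and treewidth?
\end{compactitem}

\begin{thebibliography}{99}
\small

\bibitem{AS87} N.~Alon and B.~Schieber. Optimal preprocessing for answering on-line product queries. Technical Report 71/87, Tel Aviv University, 1987.

\bibitem{BDHK26} M.~A. Bekos, G.~Da~Lozzo, P.~Hlin\v{e}n\'y, and M.~Kaufmann. Product structure meets track layouts. arXiv:2608.27096, 2026.

\bibitem{BO99} R.~Blankenship and B.~Oporowski. Drawing subdivisions of complete and complete bipartite graphs on books. Technical Report 1999-4, Department of Mathematics, Louisiana State University, 1999.

\bibitem{BY13} J.~Bourgain and A.~Yehudayoff. Expansion in $\mathrm{SL}_2(\mathbb{R})$ and monotone expanders. \emph{Geom. Funct. Anal.}, 23(1):1--41, 2013.

\bibitem{CS23} A.~Clow and L.~Stacho. Oriented colouring graphs of bounded degree and degeneracy. arXiv preprint, 2023.

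\bibitem{DEHMW22} V.~Dujmovi\'c, D.~Eppstein, R.~Hickingbotham, P.~Morin, and D.~R. Wood. Stack-number is not bounded by queue-number. \emph{Combinatorica}, 42:151--164, 2022. arXiv:2011.04195.

\bibitem{DJMMUW20} V.~Dujmovi\'c, G.~Joret, P.~Micek, P.~Morin, T.~Ueckerdt, and D.~R. Wood. Planar graphs have bounded queue-number. \emph{J. ACM}, 67(4):22, 2020.

\bibitem{DMW05} V.~Dujmovi\'c, P.~Morin, and D.~R. Wood. Layout of graphs with bounded tree-width. \emph{SIAM J. Comput.}, 34(3):553--579, 2005.

\bibitem{DPW04} V.~Dujmovi\'c, A.~P\'or, and D.~R. Wood. Track layouts of graphs. \emph{Discrete Math. Theor. Comput. Sci.}, 6(2):497--522, 2004.

\bibitem{DSW16} V.~Dujmovi\'c, A.~Sidiropoulos, and D.~R. Wood. Layouts of expander graphs. \emph{Chicago J. Theoret. Comput. Sci.}, 2016(1), 2016.

\bibitem{DW05} V.~Dujmovi\'c and D.~R. Wood. Stacks, queues and tracks: Layouts of graph subdivisions. \emph{Discrete Math. Theor. Comput. Sci.}, 7:155--202, 2005.

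\bibitem{FLW03} S.~Felsner, G.~Liotta, and S.~Wismath. Straight-line drawings on restricted integer grids in two and three dimensions. \emph{J. Graph Algorithms Appl.}, 7(4):363--398, 2003.

\bibitem{Gale79} D.~Gale. The game of Hex and the Brouwer fixed-point theorem. \emph{Amer. Math. Monthly}, 86(10):818--827, 1979.

\bibitem{GG17} G.~Gu\'spiel and G.~Gutowski. Universal targets for homomorphisms of edge-colored graphs. \emph{J. Combin. Theory Ser. B}, 127:53--64, 2017.

\bibitem{HLR92} L.~S. Heath, F.~T. Leighton, and A.~L. Rosenberg. Comparing queues and stacks as mechanisms for laying out graphs. \emph{SIAM J. Discrete Math.}, 5(3):398--412, 1992.

\bibitem{HR92} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{KSZ97} A.~V. Kostochka, \'E.~Sopena, and X.~Zhu. Acyclic and oriented chromatic numbers of graphs. \emph{J. Graph Theory}, 24(4):331--340, 1997.

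\bibitem{Leighton92} F.~T. Leighton. \emph{Introduction to Parallel Algorithms and Architectures: Arrays, Trees, Hypercubes}. Morgan Kaufmann, 1992.

\bibitem{Pup20} S.~Pupyrev. Improved bounds for track numbers of planar graphs. \emph{J. Graph Algorithms Appl.}, 24(3):323--341, 2020. arXiv:1910.14153.

\end{thebibliography}

\end{document}
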